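\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\title{Blocking sets and vertex cover kernels\\ above the Lov\'asz--Plummer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\IS}{\textsc{Independent Set}\xspace}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\Conf}[2]{\mathrm{Conf}_{#1}(#2)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\maketitle

\begin{abstract}
We study polynomial kernels for \VC relative to the Lov\'asz--Plummer lower bound $2\LP-\MM$ on the vertex cover number. Hols, Kratsch, and Pieterse [STACS 2020] asked for a polynomial kernel in the size of a modulator to graphs of bounded elimination distance to the class where this bound is attained. We answer their question with a randomized polynomial kernel, and we do so for larger classes: an elimination step may remove a whole tree of bridges, and the elimination may stop at components that exceed the bound by a constant. Thus one kernelization covers bounded bridge-depth as well as the known classes defined by matchings and linear programming.

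The main step concerns minimal blocking sets. If the vertex cover number is at most $2\LP-\MM+c$, then these have at most $(c+1)(c+5)$ vertices, and size $\binom{c+2}{2}$ does occur. Their growth is therefore quadratic in $c$, although it is linear above the weaker bound $\LP$.
\end{abstract}

\section{Introduction}

A large part of what is known about structural kernelization was first found for \VC. The usual setting fixes a graph class and supplies, along with the input graph $G$, a \emph{modulator} $X$ such that $G-X$ lies in the class. The aim is to compute efficiently an equivalent instance of size polynomial in $|X|$. The larger the class, the smaller the parameter and the stronger the guarantee.

This line of work began with the kernel of Jansen and Bodlaender~\cite{JB} for modulators to forests. Kernels for graphs of maximum degree two~\cite{MRS}, pseudoforests~\cite{FS}, and bounded treedepth~\cite{BS} followed. Bougeret, Jansen, and Sau~\cite{BJS} completed the picture for minor-closed classes. Unless $\mathsf{NP\subseteq coNP/poly}$, such a class admits a polynomial kernel exactly if it has bounded \emph{bridge-depth}, which is a variant of treedepth where each step deletes a tree of bridges.

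A second line measures how far the vertex cover number $\vc$ lies above a lower bound. The matching number $\MM$ and the fractional vertex cover number $\LP$ satisfy
\[
 \MM\le \LP\le 2\LP-\MM\le \vc ,
\]
where the last inequality goes back to Lov\'asz and Plummer~\cite{LP}; see~\cite{GP}. Kratsch and Wahlstr\"om~\cite{KW} gave randomized polynomial kernels above $\MM$ and $\LP$, and Kratsch~\cite{K} gave one above $2\LP-\MM$.

Hols and Kratsch~\cite{HK} connected the two lines through \emph{blocking sets}, the vertex sets that meet all maximum independent sets. They observed that the vertices which the linear program forces into the solution have no neighbor in a minimal blocking set. From this they deduced that minimal blocking sets have size at most $2(\vc-\LP)+2$, and obtained a kernel for the case that every component of $G-X$ has bounded $\vc-\LP$. Hols, Kratsch, and Pieterse~\cite{HKP} extended this to bounded elimination distance to the graphs with $\vc=\LP$. They left open whether the same holds for the graphs with $\vc=2\LP-\MM$. The difficulty is that such a graph may contain arbitrarily many odd components in its Gallai--Edmonds decomposition. Each of them can add $\frac12$ to $\vc-\LP$, so the bound of~\cite{HK} gives no information.

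\subparagraph{Our work.}
We settle this question positively. Call $\rho=\vc-(2\LP-\MM)$ the \emph{excess} of a graph, and call a graph \emph{$c$-quasi-tight} if each of its components has excess at most $c$.

We show that minimal blocking sets in $c$-quasi-tight graphs have at most $(c+1)(c+5)$ vertices, and that this is optimal up to a factor of $2+o(1)$ (Section~\ref{sec:tight}). The proof starts from the observation of Hols and Kratsch and, like theirs, ends by comparing two estimates for a half-integral solution. In between, we show that only $\Oh(c^2)$ of the odd components have to enter this comparison. The bound yields a randomized kernel of size $|X|^{\Oh((c+1)^2)}$ for modulators to $c$-quasi-tight graphs.

We then consider the graphs that become $c$-quasi-tight after $d$ rounds, each of which deletes a vertex or a maximal tree of bridges from every component that needs it (Section~\ref{sec:depth}). For all fixed $c$ and $d$, \VC has a randomized polynomial kernel for modulators to these graphs. With $c=0$ and single vertices this is the question of~\cite{HKP}. To our knowledge, our classes contain every class for which a polynomial kernel in the size of a modulator has been published. All our reductions are deterministic; randomness enters only through a final call to the kernelization of~\cite{K}.

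\subparagraph{Related work.}
The closest results are those of~\cite{HKP} and~\cite{BJS}, and neither covers even the graphs of excess zero. To see this, take $N\ge3$ independent vertices and, for each pair of them, a triangle in which two vertices are matched to that pair. The excess is zero. The graph has a $K_N$-minor, hence large bridge-depth, and after any bounded number of vertex deletions one component still has $\vc-\LP=\Omega(N^2)$. On the other hand, the kernel of~\cite{BJS} is deterministic, and ours does not replace it in this respect.

Several tools come from earlier work. Kratsch~\cite{K} already treats odd components as constraints on at most three elements of a linear matroid. We count constraints on two elements, and combine this with an exchange step from Hajnal's proof~\cite{H} on the union and intersection of maximum independent sets. The count itself is a skew set-pair inequality in the style of Lov\'asz~\cite{L} and Frankl~\cite{F}. Passing to a bipartite auxiliary graph to handle a tree of bridges follows~\cite{BJS}, and the use of cliques as clause gadgets follows the lower bounds in~\cite{MRS,HKP}. For recent work on blocking sets for other problems see~\cite{GS,GGH}.

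\section{Preliminaries and notation}\label{sec:prelim}

\subparagraph{Graphs.}
Graphs are finite and simple. We write $\alpha(H)$ for the independence number, $N(\cdot)$ for open neighborhoods, and $H-Y$ for the subgraph induced by $V(H)\setminus Y$; the set $Y$ may contain vertices outside $H$. We identify components with their vertex sets. A set $Y\subseteq V(H)$ is \emph{blocking} if $\alpha(H-Y)<\alpha(H)$. If $Y$ is an inclusion-minimal blocking set, then each $y\in Y$ is the only vertex of $Y$ in some maximum independent set, and hence $\alpha(H-Y)=\alpha(H)-1$.

A graph is \emph{factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching. We use the following part of the Gallai--Edmonds theorem.

\begin{proposition}[see~\cite{LP}]\label{prop:GE}
The vertices of any graph $H$ can be partitioned into sets $A,B,D$ such that there is no edge between $B$ and $D$, the graph $H[B]$ has a perfect matching, every component $C$ of $H[D]$ is factor-critical, and $\MM(H)=|A|+|B|/2+\sum_C(|C|-1)/2$.
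\end{proposition}

\subparagraph{Linear programming.}
The relaxation of \IS maximizes $\sum_v x_v$ over $x\in[0,1]^{V(H)}$ subject to $x_u+x_v\le1$ for all edges $uv$. Its value is $|V(H)|-\LP(H)$, and it has half-integral optima~\cite{NT}. For such an optimum, let $V_i$ be the set of vertices with value $i$. Then $V_0=N(V_1)$, and $V_0$ can be matched into $V_1$. Put $\sigma(H)=|V(H)|-2\LP(H)$. By half-integrality, $\sigma(H)$ is the maximum of $|T|-|N(T)|$ over all independent sets $T$. Moreover, $\sigma(H)=|V_1|-|V_0|$ and $\sigma(H[V_{1/2}])=0$. The excess is
\[
 \rho(H)=\vc(H)-2\LP(H)+\MM(H)=\sigma(H)+\MM(H)-\alpha(H).
\]
It is additive over components and zero on bipartite graphs. Deleting a vertex changes it by at most two.

\begin{proposition}[Hols and Kratsch~\cite{HK}]\label{prop:HK}
\textup{(a)} Every graph has a half-integral optimum such that each maximum independent set contains $V_1$ and avoids $V_0$.
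\textup{(b)} If $\vc(H)=\LP(H)$, then every minimal blocking set of $H$ has at most two vertices.
\end{proposition}

\begin{proposition}[Garg and Philip~\cite{GP}]\label{prop:GP}
One can decide whether $\vc(H)\le k$ in time $3^{\ell}|V(H)|^{\Oh(1)}$, where $\ell=k-(2\LP(H)-\MM(H))$.
\end{proposition}

Thus, for constant $c$, we can test $\rho(H)\le c$ in polynomial time and compute $\alpha(H)$ if it holds.

\section{Vertex Cover parameterized by a modulator to a $c$-quasi-tight graph}\label{sec:tight}

We work with the equivalent problem \IS. An instance $(G,X,k)$ asks whether $\alpha(G)\ge k$, and in this section $G-X$ is $c$-quasi-tight. Let $m=|X|$. We assume $m\geq1$, since otherwise we can compute $\alpha(G)$. The plan is to keep only polynomially many components of $G-X$. This bounds the excess of $G$, so that the kernel of~\cite{K} applies. We use the conflicts and chunks of~\cite{JB} in the following form.

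\begin{definition}[Conflicts and chunks]
For a graph $F$ and a vertex set $Y$, let $\Conf{F}{Y}=\alpha(F)-\alpha(F-Y)$. Given a constant $b$, a \emph{chunk} is a nonempty independent subset of $X$ with at most $b$ vertices.
\end{definition}

There are at most $m^b$ chunks. Splitting an independent set of $G$ along $X$ gives
\begin{equation}\label{eq:split}
 \alpha(G)=\alpha(G-X)+\max_S\bigl(|S|-\Conf{G-X}{N(S)}\bigr),
\end{equation}
where $S$ ranges over the independent subsets of $X$. The next rule is a marking version of the rule in~\cite{HK}. We apply it once, with $b=(c+1)(c+5)$.

\begin{description}
\item[Reduction Rule 1:] For each chunk $Q$, mark $m$ components $F$ of $G-X$ with $\Conf{F}{N(Q)}>0$, or all such components if there are fewer. Delete each unmarked component $F$ and decrease $k$ by $\alpha(F)$.
\end{description}

At most $m^{b+1}$ components remain. Both the safeness and the efficiency of the rule depend on the following theorem.

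\begin{theorem}\label{thm:blocking}
Every minimal blocking set of a $c$-quasi-tight graph has at most $(c+1)(c+5)$ vertices. For every $c\ge1$ there is a $c$-quasi-tight graph with a minimal blocking set of size $\binom{c+2}{2}$.
\end{theorem}

We prepare the upper bound with two lemmas. The first one records what the observation of Hols and Kratsch says about the excess.

\begin{lemma}\label{lem:core}
Let $Y$ be a minimal blocking set of $H$. Then $\rho(H-Y)\le\rho(H)+1$. Furthermore, $Y$ is a minimal blocking set of an induced subgraph $H'$ with $\rho(H')\le\rho(H)$ and $\sigma(H'-Y)=0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:HK}(a) to $H-Y$. For $y\in Y$, let $I_y$ be a maximum independent set of $H$ with $I_y\cap Y=\{y\}$. Then $I_y\setminus\{y\}$ is maximum in $H-Y$ and so contains $V_1$. Hence no vertex of $Y$ has a neighbor in $V_1$, that is, $N_H(V_1)=V_0$. It follows that $\sigma(H-Y)=|V_1|-|V_0|\le\sigma(H)$. Deleting $Y$ does not increase $\MM$ and lowers $\alpha$ by one, which proves the first statement.

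Let $H'=H-V_0-V_1$. Then $H'-Y=H[V_{1/2}]$, so $\sigma(H'-Y)=0$. Any independent set of $H'$ can be extended by $V_1$. Together with the sets $I_y\setminus V_1$, this shows that $\alpha(H')=\alpha(H)-|V_1|$ and that $Y$ is a minimal blocking set of $H'$. Finally, $\sigma(H)\ge\sigma(H')+|V_1|-|V_0|$ and $\MM(H)\ge\MM(H')+|V_0|$. Hence $\rho(H)\ge\rho(H')$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $E_1,\dots,E_s$ be subspaces of dimension less than $r$ in a real vector space, and let $p_j,q_j\notin E_j$ be vectors, possibly equal. If $E_j$ contains $p_i$ or $q_i$ whenever $i<j$, then $s\le\binom{r+1}{2}$.
\end{lemma}

\begin{proof}
A generic linear map to $\mathbb{R}^r$ is injective on each $E_j+\langle p_j\rangle$ and each $E_j+\langle q_j\rangle$, so we may assume that the space is $\mathbb{R}^r$. Choose a functional $\varphi_j$ that vanishes on $E_j$ but on neither $p_j$ nor $q_j$. The quadratic forms $f_i(\varphi)=\varphi(p_i)\varphi(q_i)$ satisfy $f_j(\varphi_j)\ne0$, and $f_i(\varphi_j)=0$ for $i<j$. So they are linearly independent in a space of dimension $\binom{r+1}{2}$.
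\end{proof}

We now come to the central argument. We go through the maximum independent sets that witness minimality one at a time, and keep track of their intersection and union. An odd component is set aside only when it causes a loss. A count of pairs shows that this happens rarely.

\begin{lemma}\label{lem:upper}
Every minimal blocking set $Y$ of a graph $H$ satisfies $|Y|\le(\rho(H)+1)(\rho(H)+5)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core} we may assume that $\sigma(H-Y)=0$. Let $Y=\{y_1,\dots,y_n\}$. For each $i$, fix a maximum independent set $J_i$ of $H-Y$ such that $J_i\cup\{y_i\}$ is independent. Put $r=\MM(H)-\alpha(H-Y)$, so that
\begin{equation}\label{eq:r}
 r+\sigma(H)=\rho(H)+1 .
\end{equation}

\emph{The decomposition.}
Take $A,B,D$ from Proposition~\ref{prop:GE}. Let $D_1$ be the set of isolated vertices of $H[D]$, and let $D^*=D_1\setminus Y$. Since $\sigma(H-Y)=0$, Hall's theorem matches $D^*$ into $A$. In the rest of the proof, a \emph{component} is a component of $H[D]$ with more than one vertex. All neighbors of a component lie in $A$.

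For a component $C$, put $h_C=(|C|-1)/2$. An independent set $J$ misses some vertex $z\in C$, and $C-z$ has a perfect matching, so $|J\cap C|\le h_C$. We say that $J$ is \emph{full} on $C$ if equality holds. Every independent set $J$ of $H-Y$ satisfies
\begin{equation}\label{eq:def}
 \MM(H)-|J|=\bigl(|A\setminus J|-|D^*\cap J|\bigr)+\bigl(|B|/2-|B\cap J|\bigr)+\sum_C\bigl(h_C-|C\cap J|\bigr).
\end{equation}
All terms on the right are nonnegative, the first because $N(D^*\cap J)\subseteq A\setminus J$. In particular, $r\ge0$.

We express the first term by linear algebra. For $s\in D^*$, choose a vector in $\mathbb{R}^A$ with support $N(s)$, all nonzero entries being algebraically independent. For $a\in A$, let $\bar a$ be the image of the corresponding unit vector in the quotient of $\mathbb{R}^A$ by these vectors. For $Z\subseteq A$, let $\langle Z\rangle$ be the span of $\{\bar a: a\in Z\}$. The rank of a generic matrix is the matching number of its support. So the chosen vectors are linearly independent, and $\dim\langle Z\rangle=|Z|+\nu-|D^*|$, where $\nu$ is the size of a maximum matching between $D^*$ and $A\setminus Z$. By the defect form of Hall's theorem,
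\begin{equation}\label{eq:rank}
 \dim\langle Z\rangle=\min_{T\subseteq D^*}\bigl(|Z\cup N(T)|-|T|\bigr).
\end{equation}
Hence $\dim\langle A\setminus J\rangle$ is at most the first term of~\eqref{eq:def}. Conversely, suppose that $Z$ is \emph{closed}, meaning that it contains every $a$ with $\bar a\in\langle Z\rangle$, and let $T$ attain the minimum. Applying~\eqref{eq:rank} to $Z\cup N(T)$ shows that this set has the same span as $Z$. Therefore $N(T)\subseteq Z$ and $|Z|-|T|=\dim\langle Z\rangle$.

\emph{The process.}
Let $P_i=J_1\cap\dots\cap J_i$ and $U_i=J_1\cup\dots\cup J_i$. Let $\K_1$ be the set of components on which $J_1$ is not full; by~\eqref{eq:def} there are at most $r$. For $i\ge2$, a component is \emph{active at step $i$} if it is not in $\K_{i-1}$ and contains a vertex of $Y\cup N(P_{i-1}\cap A)$. We obtain $\K_i$ from $\K_{i-1}$ by adding the active components on which $J_i$ is not full. Since the sets $P_i$ decrease, we have:
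\begin{itemize}
\item[$(*)$] A component that is active at step $i$ was active at steps $2,\dots,i-1$, and each of $J_1,\dots,J_{i-1}$ is full on it.
\end{itemize}
Let $R_i$ be the union of $A$, $B$, $D_1$, and the components in $\K_i$. For $i\ge2$ define
\[
 J_i'=P_{i-1}\cup(J_i\cap U_{i-1}),\qquad \gamma_i(T)=|J_i'\cap T|-|J_i\cap T|\quad\text{for }T\subseteq V(H).
\]
The set $J_i'$ is independent, because there is no edge between $P_{i-1}$ and $U_{i-1}$. Put
\[
 k_i=\max\{\gamma_i(R_{i-1}),0\}+\sum_{C\text{ active at step }i}\bigl(h_C-|J_i\cap C|\bigr).
\]
We claim that
\begin{equation}\label{eq:claim}
 \sum_{i=2}^n k_i\le\binom{r+1}{2}.
\end{equation}

\emph{Proof of the claim.}
Call a set $e\subseteq A$ with $|e|\le2$ \emph{$i$-dangerous} if some component $C$ that is active at step $i$ satisfies
\[
 \alpha\bigl(C-Y-N((P_{i-1}\cap A)\cup e)\bigr)<h_C .
\]
By $(*)$, no $J_j$ with $j<i$ contains an $i$-dangerous set. In particular, such sets are nonempty. No $J_j'$ with $j<i$ contains one either, since any two vertices of $J_j'$ lie together in one of $J_1,\dots,J_j$.

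Dangerous sets are the only obstacle to being full on active components. Indeed, let $C$ be active at step $i$, and let $A'\subseteq A$ satisfy $\alpha(C-Y-N(A'))<h_C$. Choose $z\in C\cap(Y\cup N(P_{i-1}\cap A))$. The graph $C-z$ has a perfect matching and contains $J_1\cap C$, which has size $h_C$. So it satisfies $\vc=\LP$. Its vertices in $Y\cup N(A')$ form a blocking set, and by Proposition~\ref{prop:HK}(b) at most two of them suffice. For each of these that is not in $Y$, choose a neighbor in $A'$. The chosen neighbors form an $i$-dangerous subset of $A'$.

Now fix $i\ge2$ and define a set $L$ as follows. On $R_{i-1}$ it agrees with $J_i'$ if $\gamma_i(R_{i-1})>0$, and with $J_i$ otherwise. It is empty on the active components, and agrees with $J_i$ on the remaining components. The latter have no neighbor in $P_{i-1}\cap A$, so $L$ is an independent set of $H-Y$. By construction,
\begin{equation}\label{eq:L}
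 |L|+\sum_{C\text{ active at step }i}h_C=\alpha(H-Y)+k_i .
\end{equation}
Put $\lambda=|A\setminus L|-|D^*\cap L|$. From~\eqref{eq:def} and~\eqref{eq:L} we get $\dim\langle A\setminus L\rangle\le\lambda\le r-k_i$.

Starting with $E_{i,1}=\langle A\setminus L\rangle$, we perform $k_i$ rounds. In round $j$ we choose an $i$-dangerous set $e_{i,j}$ such that $\bar a\notin E_{i,j}$ for all $a\in e_{i,j}$. We then obtain $E_{i,j+1}$ by adding $\bar a$ to $E_{i,j}$ for one $a\in e_{i,j}$. Thus $\dim E_{i,j}\le\lambda+j-1<r$ for $j\le k_i$.

Suppose that no choice is possible in some round $j\le k_i$. The set $Z=\{a\in A:\bar a\in E_{i,j}\}$ is closed, contains $A\setminus L$, and meets every $i$-dangerous set. Take $T\subseteq D^*$ with $N(T)\subseteq Z$ and $|Z|-|T|=\dim E_{i,j}$. In $L$, replace the part in $A\cup D^*$ by $(A\setminus Z)\cup T$. The result is independent, avoids $Y$, and has at least $|L|-(j-1)$ vertices. Since $A\setminus Z$ contains no $i$-dangerous set, we can add $h_C$ vertices outside $Y$ from each active component $C$. By~\eqref{eq:L}, this gives an independent set of $H-Y$ with more than $\alpha(H-Y)$ vertices, a contradiction. So all rounds succeed.

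The space $E_{i,j}$ contains a vector from $e_{i,j'}$ for every $j'<j$. It also contains a vector from $e_{i',j'}$ for every $i'>i$, because $L\cap A$ lies in $J_i$ or in $J_i'$ and so contains no $i'$-dangerous set. Order the pairs $(i,j)$ by decreasing $i$, and then by increasing $j$. Lemma~\ref{lem:pairs} now gives~\eqref{eq:claim}.

\emph{The final count.}
Write $R=R_n$, $P=P_n$, and $U=U_n$, and let $\mu=|A|+|B|/2+\sum_{C\in\K_n}h_C$. The set $J_1$ is full on all components outside $\K_n$, so $|J_1\cap R|=\mu-r$. By $(*)$, every component of $\K_n\setminus\K_{i-1}$ is active at step $i$, and it satisfies $\gamma_i(C)\le h_C-|J_i\cap C|$. Hence $\gamma_i(R)\le k_i$. On the other hand,
\[
 \gamma_i(R)=\bigl(|P_{i-1}\cap R|-|P_i\cap R|\bigr)-\bigl(|U_i\cap R|-|U_{i-1}\cap R|\bigr).
\]
Summing over $i$ yields
\begin{equation}\label{eq:lower}
 |P\cap R|+|U\cap R|\ge 2\mu-2r-\sum_{i=2}^n k_i .
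\end{equation}

If $y_i$ lies in a component $C$, then $J_i$ is not full on $C$, and so $C\in\K_i$. Thus $Y\subseteq R$. Give weight $w(v)=2$ to the vertices of $P$, weight $1$ to those of $(U\cup Y)\setminus P$, and weight $0$ to all others. There is no edge between $P$ and $U\cup Y$, so the two ends of any edge have total weight at most two. We bound $w$ on the parts of $R$.
\begin{itemize}
\item The perfect matching of $H[B]$ gives $w(B)\le|B|$.
\item A component $C$ has a vertex of weight at most one, and its other vertices are perfectly matched. So $w(C)\le2h_C+1$.
\item All but at most $\sigma(H)$ vertices of $D_1$ can be matched into $A$. So $w(A\cup D_1)\le2|A|+2\sigma(H)$.
\end{itemize}
Since $U\cap Y=\emptyset$, we obtain
\begin{equation}\label{eq:upper}
 |P\cap R|+|U\cap R|+|Y|=w(R)\le2\mu+2\sigma(H)+|\K_n| .
\end{equation}
Each component added at step $i\ge2$ contributes at least one to $k_i$, so $|\K_n|\le r+\sum_i k_i$. Combining~\eqref{eq:r}, \eqref{eq:claim}, \eqref{eq:lower}, and~\eqref{eq:upper}, we conclude that
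\[
 |Y|\le2\sigma(H)+3r+r(r+1)\le3(\rho(H)+1)+(\rho(H)+1)(\rho(H)+2).\qedhere
\]
\end{proof}

What is left of Theorem~\ref{thm:blocking} is the construction.

\begin{proof}[Proof of Theorem~\ref{thm:blocking}]
A minimal blocking set lies within one connected component, so the upper bound follows from Lemma~\ref{lem:upper}.

For the lower bound, start with an independent set $A=\mathbb{Z}_{c+2}$. For each $T\subseteq A$ with $|T|\in\{2,3\}$, add a triangle $\Delta_T$ and a matching from $T$ into $\Delta_T$. If $|T|=2$, let $y_T$ be the unmatched vertex of $\Delta_T$. Let $H$ be the resulting graph, $Y$ the set of all $y_T$, and $\tau$ the number of triangles.

A largest independent set with exactly $z$ vertices in $A$ has size $\tau+z-\binom z3$ in $H$, and size $\tau+z-\binom z2-\binom z3$ in $H-Y$. Hence $\alpha(H)=\tau+2$ and $\alpha(H-Y)=\tau+1$. Each pair $T$ extends to an independent set of size $\tau+2$ that meets $Y$ only in $y_T$, since every other triangle has a vertex matched to $A\setminus T$. So $Y$ is a minimal blocking set of size $\binom{c+2}{2}$.

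Clearly $\MM(H)\le|A|+\tau$. Matching each $a\in A$ into $\Delta_{\{a,a+1\}}$ leads to a partition of $V(H)$ into edges and triangles, so $\sigma(H)=0$. Therefore $\rho(H)\le c$.
\end{proof}

We return to the reduction rule.

\begin{lemma}\label{lem:rule1}
Reduction Rule 1 is safe and, for fixed $c$, can be applied in polynomial time.
\end{lemma}

\begin{proof}
Call a chunk \emph{saturated} if $m$ components were marked for it. Call an independent set $S\subseteq X$ \emph{heavy} if it contains a saturated chunk, and \emph{light} otherwise. The term of a heavy set in~\eqref{eq:split} is at most zero, both before and after the rule. The light set $\emptyset$ has term zero, so only light sets matter.

Let $S$ be light, and let $F$ be a component with $\Conf{F}{N(S)}>0$. By Theorem~\ref{thm:blocking}, at most $b$ vertices of $N(S)$ already block $F$. Choosing a neighbor in $S$ for each of them gives a chunk $Q\subseteq S$ with $\Conf{F}{N(Q)}>0$. As $Q$ is not saturated, $F$ is marked. So the terms of light sets do not change, and $\alpha(G)$ decreases by exactly the amount subtracted from $k$.

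To test whether $\Conf{F}{N(Q)}>0$, we try all $Z\subseteq N(Q)\cap V(F)$ with $|Z|\le b$. Since $\rho(F-Z)\le c+2b$, Proposition~\ref{prop:GP} computes $\alpha(F-Z)$ in polynomial time.
\end{proof}

\begin{proposition}[Kratsch~\cite{K}]\label{prop:K}
\VC has a randomized polynomial kernelization for the parameter $\ell=k-(2\LP(G)-\MM(G))$.
\end{proposition}

\begin{theorem}\label{thm:tight}
For every fixed $c$, \VC parameterized by a modulator $X$ to a $c$-quasi-tight graph has a randomized kernel of size $|X|^{\Oh((c+1)^2)}$.
\end{theorem}

\begin{proof}
Pass to \IS, apply Reduction Rule 1, and pass back. Let $(G,X,k)$ be the resulting \VC instance. Then $\rho(G-X)\le c\,m^{b+1}$. If $k\ge\vc(G-X)+m$, the answer is yes. Otherwise, $\LP(G)\ge\LP(G-X)$ and $\MM(G)\le\MM(G-X)+m$ give
\[
 \ell=k-2\LP(G)+\MM(G)\le\rho(G-X)+2m\le c\,m^{b+1}+2m .
\]
If $\ell<0$, the answer is no. In the remaining case we apply Proposition~\ref{prop:K} and take all vertices of its output as the modulator.
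\end{proof}

By~\cite[Theorem 1]{HKP}, a class that is closed under disjoint union and has a minimal blocking set of size $\beta$ admits no kernel of size $\Oh(|X|^{\beta-\varepsilon})$ unless $\mathsf{NP\subseteq coNP/poly}$. With Theorem~\ref{thm:blocking} this gives a quadratic lower bound on the exponent.

\begin{corollary}
Let $c\ge1$ and $\varepsilon>0$. Unless $\mathsf{NP\subseteq coNP/poly}$, \VC parameterized by a modulator $X$ to a $c$-quasi-tight graph has no deterministic kernel of size $\Oh(|X|^{\binom{c+2}{2}-\varepsilon})$.
\end{corollary}

\section{Elimination distance and trees of bridges}\label{sec:depth}

In this section we add the elimination rounds. As before, we first bound the blocking sets and then reduce the instance. The classes are not hereditary, so the induction has to control sets that lower the independence number by any given amount, and not only by one.

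A \emph{tree of bridges} in a graph is a subtree all of whose edges are bridges. A \emph{root} of a connected graph is a single vertex or the vertex set of an inclusion-maximal tree of bridges. A graph on $n$ vertices has at most $2n$ roots.

\begin{definition}
Let $\D_{c,0}$ be the class of $c$-quasi-tight graphs. For $d\ge1$, a graph belongs to $\D_{c,d}$ if each of its components $H$ lies in $\D_{c,d-1}$ or has a root $W$ with $H-W\in\D_{c,d-1}$.
\end{definition}

If only single vertices are used as roots, this says that the elimination distance to $\D_{c,0}$ is at most $d$. The class $\D_{0,d}$ also contains all graphs of bridge-depth at most $d$, because in the recursion for bridge-depth it suffices to delete maximal trees of bridges~\cite[Section 3]{BJS}.

Let $W$ be a root of $H$. Then $H[W]$ is a tree, and each component of $H-W$ has exactly one neighbor in $W$. For $v\in W$, let $F_v$ be the union of the components of $H-W$ adjacent to $v$, and let $H_v=H[V(F_v)\cup\{v\}]$. For every vertex set $Y$ we have
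\begin{equation}\label{eq:tree}
 \alpha(H-Y)=\max_J\Bigl(\sum_{v\in J}\alpha(H_v-Y)+\sum_{v\in W\setminus J}\alpha(F_v-Y)\Bigr),
\end{equation}
where $J$ ranges over the independent sets of $H[W]$. The same formula holds for disjoint unions of rooted graphs.

Define $g_0(t)=(c+t)(c+t+4)$ and $g_d(t)=6\,g_{d-1}(2t+1)$. These values increase with both $t$ and $d$.

\begin{lemma}\label{lem:witness}
Let $H\in\D_{c,d}$ and $t\ge1$. If $\Conf{H}{Y}\ge t$, then $\Conf{H}{Y'}\ge t$ for some $Y'\subseteq Y$ with $|Y'|\le t\,g_d(t)$. In particular, minimal blocking sets of $H$ have at most $g_d(1)\le6^d(c+2^{d+1}+1)^2$ vertices.
\end{lemma}

\begin{proof}
Call such a set $Y'$ a \emph{witness for $t$}; the empty set is a witness for $0$. Conflicts add up over components and $g_d$ is increasing, so we may assume that $H$ is connected. We use induction on $d$.

For $d=0$, delete a minimal blocking set contained in $Y$, and do so $t$ times in total. By Lemma~\ref{lem:core}, the excess always stays at most $c+t-1$ before a deletion. By Lemma~\ref{lem:upper}, each deleted set has at most $g_0(t)$ vertices. The same procedure and Proposition~\ref{prop:HK}(b) give witnesses of size at most $2t$ in bipartite graphs.

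Let $d\ge1$ and write $g=g_{d-1}$. We may assume that $H$ has a root $W$ with $H-W\in\D_{c,d-1}$, so the induction hypothesis applies to each $F_v$.

We first treat $H_v$. Suppose that $\Conf{H_v}{Y}\ge s\ge1$, and let $\epsilon=\alpha(H_v)-\alpha(F_v)\in\{0,1\}$. Then $\Conf{F_v}{Y}\ge s-\epsilon$; let $Y_1$ be a witness for this. If $v\in Y$, then $Y_1\cup\{v\}$ is a witness for $s$ in $H_v$. Otherwise, the independent sets containing $v$ show that $\Conf{F_v}{Y\cup N(v)}\ge s+1-\epsilon$. If $Y_2$ is a witness for this, then $Y_1\cup(Y_2\cap Y)$ is a witness for $s$ in $H_v$. In both cases the size is at most $s\,g(s)+(s+1)g(s+1)\le3s\,g(s+1)$.

Next, build a graph $H^*$ from independent sets $O_v$ of size $\alpha(F_v)$ and $I_v$ of size $\alpha(H_v)$, for $v\in W$. Join $O_v$ completely to $I_v$, and join $I_u$ completely to $I_v$ for each edge $uv$ of $H[W]$. The graph $H^*$ is bipartite. For any set $Z$, let $Z^*$ consist of $\Conf{F_v}{Z}$ vertices from each $O_v$ and $\Conf{H_v}{Z}$ vertices from each $I_v$. By~\eqref{eq:tree} we have $\alpha(H-Z)=\alpha(H^*-Z^*)$.

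Hence $Y^*$ contains a witness for $t$ in $H^*$ with at most $2t$ vertices. Say that it has $s_v$ vertices in $O_v$ and $s_v'$ vertices in $I_v$. Let $Y'\subseteq Y$ be the union, over all $v\in W$, of a witness for $s_v$ in $F_v$ and a witness for $s_v'$ in $H_v$. The vertices within each $O_v$ and each $I_v$ are interchangeable, so $\Conf{H}{Y'}\ge t$. Moreover, $|Y'|\le3\cdot2t\cdot g(2t+1)=t\,g_d(t)$.
\end{proof}

\begin{lemma}\label{lem:algo}
For fixed $c,d,t$, one can in polynomial time decide whether $H\in\D_{c,d}$ and find suitable roots. For $H\in\D_{c,d}$ and any set $Y$, one can also compute $\alpha(H)$ and $\min\{\Conf{H}{Y},t\}$ in polynomial time.
\end{lemma}

\begin{proof}
For membership, try all roots recursively and use Proposition~\ref{prop:GP} at depth zero. By Lemma~\ref{lem:witness}, the second part reduces to computing $\alpha(H-Z)$ for connected $H$ and $|Z|\le s$, where $s$ is a constant. We use induction on $d$, for all $t$ at once. For $d=0$ we have $\rho(H-Z)\le c+2s$, and Proposition~\ref{prop:GP} applies.

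Let $d\ge1$. We may assume that $H$ has a root $W$ with $H-W\in\D_{c,d-1}$. By induction we can compute $\alpha(F_v)$, the number $\Conf{F_v}{Z}\le s$, and $\min\{\Conf{F_v}{Z\cup N(v)},s+1\}$. This gives $\alpha(F_v-Z)$. The value $\alpha(H_v-Z)$ is larger by one if $v\notin Z$ and the two conflict numbers agree, and is the same otherwise. It remains to evaluate~\eqref{eq:tree}, which is a weighted independent set problem on a tree.
\end{proof}

We now describe one round of the kernelization. Let $(G,X,k)$ be an instance of \IS with $G-X\in\D_{c,d}$, where $d\ge1$ and $m=|X|\ge1$. Define chunks with $b=g_d(1)$. For each component of $G-X$ that is not in $\D_{c,d-1}$, choose a root as in the definition, and let $W$ be the union of these roots. For $v\in W$, both $F_v$ and $H_v$ lie in $\D_{c,d}$.

Call $v$ \emph{free} if $\alpha(H_v)=\alpha(F_v)+1$, and \emph{tied} otherwise. Put $(K_v,K_v')=(F_v,H_v)$ for free $v$, and $(K_v,K_v')=(H_v,F_v)$ for tied $v$. Since $\alpha(H_v-Y)-\alpha(F_v-Y)\in\{0,1\}$, every set $Y$ satisfies
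\begin{equation}\label{eq:KK}
 \Conf{K_v}{Y}\le\Conf{K_v'}{Y}\le\Conf{K_v}{Y}+1 .
\end{equation}
So a conflict on $K_v$ lowers both terms for $v$ in~\eqref{eq:tree}, and we get
\begin{equation}\label{eq:sum}
 \Conf{G-X}{Y}\ge\sum_{v\in W}\Conf{K_v}{Y}.
\end{equation}
Conflicts on the graphs $K_v$ can therefore be handled by marking. What remains of an unmarked $K_v'$ is one bit of information, which we transmit through new modulator vertices.

\begin{description}
\item[Reduction Rule 2:] Perform the following steps, evaluating all conflicts in the original graph.
\begin{enumerate}
\item For each chunk $Q$, mark $m$ vertices $v\in W$ with $\Conf{K_v}{N(Q)}>0$, or all such vertices if there are fewer.
\item For each unmarked $v\in W$, delete $F_v$ and the edges between $v$ and $X$, and decrease $k$ by $\alpha(H_v)-1$. If $v$ is free, put $z_v=v$. If $v$ is tied, attach a new leaf $z_v$ to $v$. For $S\subseteq X$, let $Z(S)$ be the set of those $z_v$ with $\Conf{K_v'}{N(S)}>0$.
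\item For each chunk $Q$, add $m$ new cliques of size $|Q|+1$ and increase $k$ by $m$. In each clique, match $|Q|$ vertices to $Q$, and join the last vertex to all of $Z(Q)$.
\item Add the marked vertices and the new cliques to the modulator.
\end{enumerate}
\end{description}

\begin{lemma}\label{lem:rule2}
Reduction Rule 2 computes in polynomial time an equivalent instance $(G',X',k')$ with $G'-X'\in\D_{c,d-1}$ and $|X'|\le(b+3)m^{b+1}$.
\end{lemma}

\begin{proof}
The running time follows from Lemma~\ref{lem:algo}, and the size bound from the number of chunks. The graph $G'-X'$ is the disjoint union of the untouched components of $G-X$, the graphs $F_v$ for marked $v$, and a forest. All of these lie in $\D_{c,d-1}$.

Let $M=G-X$, let $\widetilde M$ be the graph that step 2 makes of $M$, and let $\kappa$ be the total decrease of $k$ in that step. For an independent set $S\subseteq X$, put $Y_S=N_{G'}(S)\cup Z(S)$. Define saturated chunks and heavy and light sets as in Lemma~\ref{lem:rule1}.

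Let $S$ be light and let $v$ be unmarked. Lemma~\ref{lem:witness} shows, as in Lemma~\ref{lem:rule1}, that $\Conf{K_v}{N_G(S)}=0$. Put $\eta=1$ if $z_v\in Z(S)$, and $\eta=0$ otherwise. By~\eqref{eq:KK}, we have $\Conf{K_v'}{N_G(S)}=\eta$. With $a=\alpha(H_v)$, this gives
\[
 \bigl(\alpha(H_v-N_G(S)),\ \alpha(F_v-N_G(S))\bigr)=
 \begin{cases}(a-\eta,\ a-1)&\text{if $v$ is free,}\\ (a,\ a-\eta)&\text{if $v$ is tied.}\end{cases}
\]
The corresponding pairs in $\widetilde M-Y_S$ are $(1-\eta,0)$ and $(1,1-\eta)$. In both cases each entry is smaller by $a-1$, and nothing changes for marked vertices. So~\eqref{eq:tree} yields $\alpha(\widetilde M-Y_S)=\alpha(M-N_G(S))-\kappa$. For $S=\emptyset$ this reads $\alpha(\widetilde M)=\alpha(M)-\kappa$.

If $S$ is heavy, then~\eqref{eq:sum} and its analogue for $\widetilde M$ give $\Conf{M}{N_G(S)}\ge m$ and $\Conf{\widetilde M}{Y_S}\ge m$. So in both graphs $S$ is no better than the empty set. Together with~\eqref{eq:split}, we obtain
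\begin{equation}\label{eq:mid}
 \max_S\bigl(|S|+\alpha(\widetilde M-Y_S)\bigr)=\alpha(G)-\kappa .
\end{equation}

Let $q$ be the number of new cliques. It remains to show that $\alpha(G')$ exceeds the left side of~\eqref{eq:mid} by exactly $q$. By Lemma~\ref{lem:witness}, the set $Z(S)$ is the union of the sets $Z(Q)$ over all chunks $Q\subseteq S$.

Given $S$, take the last vertex from each clique whose chunk lies in $S$. From every other clique, take a vertex matched to $X\setminus S$. Adding $S$ and a maximum independent set of $\widetilde M-Y_S$ gives an independent set of the required size.

Conversely, let $I$ be independent in $G'$, and put $S=I\cap X$. If $I$ misses all $m$ cliques of some chunk, then $|I|\le m+\alpha(\widetilde M)+q-m$, which is the value achieved by the empty set. Otherwise, for every chunk $Q\subseteq S$, the set $I$ contains the last vertex of a clique of $Q$. Then $I$ avoids $Z(S)$, and $|I|\le|S|+\alpha(\widetilde M-Y_S)+q$. Hence $\alpha(G')=\alpha(G)-\kappa+q$, which matches $k'=k-\kappa+q$.
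\end{proof}

\begin{theorem}\label{thm:main}
For all fixed $c$ and $d$, \VC parameterized by a modulator to $\D_{c,d}$ has a randomized polynomial kernel.
\end{theorem}

\begin{proof}
If the modulator is empty, Lemma~\ref{lem:algo} solves the instance. Otherwise, pass to \IS and apply Reduction Rule 2 for the depths $d,d-1,\dots,1$. By Lemma~\ref{lem:rule2}, this takes polynomial time and gives an equivalent instance with a modulator of polynomial size to a $c$-quasi-tight graph. Now apply Theorem~\ref{thm:tight}.
\end{proof}

The modulator of the output is its whole vertex set, so the theorem passes to all subclasses of $\D_{c,d}$ that contain the empty graph. In particular, we obtain the answer to the question of~\cite{HKP}.

\begin{corollary}
For every fixed $d$, \VC has a randomized polynomial kernel when parameterized by a modulator to graphs of elimination distance at most $d$ to the class of graphs with $\vc=2\LP-\MM$.
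\end{corollary}

\section{Conclusion}

We have carried the blocking set argument of Hols and Kratsch~\cite{HK} from the bound $\LP$ to the bound $2\LP-\MM$. This resolves the question of Hols, Kratsch, and Pieterse~\cite{HKP}, and it places their kernels and the bridge-depth classes of Bougeret, Jansen, and Sau~\cite{BJS} under one theorem. The stronger lower bound has a price: minimal blocking sets grow quadratically with the gap, where before they grew linearly.

Three questions remain. First, our bounds on minimal blocking sets differ asymptotically by a factor of two, and we do not know the exact value. Second, a deterministic version of Proposition~\ref{prop:K} would make all our kernels deterministic. Koana and Kumabe~\cite{KK} recently derandomized the cut-covering lemma of~\cite{KW}, and it is natural to ask whether their method extends this far. Third, our results do not decide whether bounded minimal blocking sets suffice for a polynomial kernel on every hereditary class where \VC is solvable in polynomial time.

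\end{document}
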